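\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GC}{\mathcal{G}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\charf}{char}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[The weak Lefschetz property and Hilbert's tenth problem]{The weak Lefschetz property, monomial ideals,\\ and Hilbert's tenth problem}
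\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    We consider families of level Artinian monomial algebras in three variables whose exponents depend linearly on integer parameters.
    We show that every integer polynomial is, up to sign, the determinant deciding the weak Lefschetz property in such a family.  Hence, in
    characteristic zero, no algorithm can tell whether all members of a family have the property, even for families of bounded type.  Already in type
    four there is no classification by linear inequalities and congruences, as conjectured by Migliore, Mir\'o-Roig, and Nagel for almost complete
    intersections.  In characteristic $p > 0$ the outcome is the opposite.  For any fixed number of generators, we construct a finite automaton that
    decides the weak Lefschetz property of every Artinian monomial algebra in three variables from the base $p$ digits of the exponents.
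\end{abstract}

\maketitle

\section{Introduction} \label{sec:introduction}

A standard graded Artinian algebra $A$ over a field $K$ is said to have the \emph{weak Lefschetz property} if some linear form $\ell$ makes each of the maps
\[
    \times \ell: [A]_{d-1} \rightarrow [A]_{d}
\]
injective or surjective.  Such a form is a \emph{Lefschetz element}.

In two variables and characteristic zero the property always holds~\cite{HMNW}.  So the first classification problem concerns quotients of
$R = K[x,y,z]$ by monomial ideals, and it has been approached one type at a time.  In characteristic zero, the algebras of type one have the
property by Stanley's theorem~\cite{St}, and so do the level algebras of type two~\cite{BMMNZ}.  Cook and Nagel~\cite{CN2} classified all algebras of
type two.  For the level almost complete intersections of type three, Migliore, Mir\'o-Roig, and Nagel~\cite{MMN} reduced the question
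to the vanishing of a determinant and conjectured an answer.  Cook and Nagel~\cite{CN1} evaluated this determinant in several cases and connected it to
lozenge tilings.  Further cases are settled in~\cite{CN3} and, recently, by Booth and Vraciu~\cite{BV1, BV2}.  In positive characteristic, the
complete intersections are understood through Han's theorem~\cite{Ha} (see~\cite{BK}), and they have now been classified in any number of
variables~\cite{KMRR}.

Here we ask whether such classifications exist in every type.  We prove that they do not in characteristic zero, and that they do in each positive
characteristic.  The setting is that of \emph{linear families} of level monomial algebras.  These are introduced in Section~\ref{sec:families}, where
we also recall the conjecture from~\cite{MMN}.  That conjecture concerns one particular linear family, and we do not settle it.  However, in
Section~\ref{sec:four} we see that a single additional generator rules out any answer of the conjectured shape.

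Our main result is Theorem~\ref{t:universal}.  For \emph{every} polynomial $P \in \ZZ[t_1, \ldots, t_k]$, it provides a linear family
$(A_t)_{t \in \NN^k}$ of level monomial quotients of $R$ such that, over any field $K$,
\[
    A_t \text{ has the weak Lefschetz property} \quad \Longleftrightarrow \quad P(t) \neq 0 \text{ in } K.
\]
The proof has two parts.  In Section~\ref{sec:determinants} we arrange monomials so that the relevant determinant is an entry of a prescribed product
of $3 \times 3$ matrices.  In Section~\ref{sec:universal} we make the resulting algebras level while keeping their type bounded.  The negative solution
of Hilbert's tenth problem then shows that the classification problem in characteristic zero is undecidable (Corollary~\ref{c:undecidable}).  The
construction also puts in context an example in~\cite{CN1}, where an ideal generated in degrees at most $25$ fails the property in characteristic $5011$.
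We find that such primes can be exponentially large in the socle degree (Corollary~\ref{c:primes}).

Finally, in Section~\ref{sec:automaton} we fix a prime $p$ and the number of generators.  We show that the exponents of the monomial ideals of $R$ whose
quotient has the weak Lefschetz property in characteristic $p$ are recognised by an explicit finite automaton (Theorem~\ref{t:automatic}).  This covers, in
particular, all monomial almost complete intersections in three variables.  It follows that the problem which is undecidable in characteristic zero is
decidable in characteristic $p$.

\section{Linear families} \label{sec:families}

The field $K$ is arbitrary unless we say otherwise.  We write $R = K[x,y,z]$, $\ell = x+y+z$, and $\NN = \{0, 1, 2, \ldots\}$.  A \emph{monomial algebra}
is an Artinian quotient $A$ of $R$ by a monomial ideal, and $h_A$ is its Hilbert function.  The \emph{type} of $A$ is the dimension of its socle, and $A$
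is \emph{level} if the socle lies in one degree.

We use the following standard facts (\cite{MMN}, Propositions~2.1 and~2.2; for finite fields see \cite{LN}, Proposition~4.3).
\begin{proposition} \label{p:standard}
    Let $A$ be a monomial algebra.
    \begin{enumerate}
        \item $A$ has the weak Lefschetz property if and only if $\ell$ is a Lefschetz element.  In particular, the property depends on $K$ only through
            its characteristic.
        \item Suppose $A$ is level of socle degree at least $D$ and $h_A(D-1) = h_A(D)$.  Then $A$ has the weak Lefschetz property if and only if
            $\times \ell: [A]_{D-1} \rightarrow [A]_D$ is bijective.
    \end{enumerate}
\end{proposition}

\begin{notation} \label{n:family}
    Given monomials $v_1, \ldots, v_\tau$ of the same degree, let $A(v_1, \ldots, v_\tau)$ be the quotient of $R$ by the monomials that divide none of the
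    $v_i$.  It is level of type at most $\tau$, and every level monomial algebra has this form.

    Suppose now that the exponents of the $v_i$ are affine functions of $t = (t_1, \ldots, t_k)$ with integer coefficients, and that
    $v_1(t), \ldots, v_\tau(t)$ are monomials of the same degree for each $t \in \NN^k$.  We then call the algebras
    \[
        A_t = A(v_1(t), \ldots, v_\tau(t)) \quad \quad (t \in \NN^k)
    \]
    a \emph{linear family of type at most $\tau$}.  Its \emph{failure set} over $K$ consists of those $t$ for which $A_t$ does not have the weak Lefschetz
    property.
\end{notation}

For example, the level almost complete intersections
\[
    R/(x^{\al+t}, y^{\be+t}, z^{\ga+t}, x^\al y^\be z^\ga) \quad \quad (\al, \be, \ga, t \geq 1)
\]
form a linear family of type three in the parameters $\al-1$, $\be-1$, $\ga-1$, and $t-1$.  Its failure set is predicted in~\cite{MMN}.  We give the
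prediction in the short form found in~\cite{CN1}.
\begin{conjecture} \label{j:MMN}
    Let $\charf K = 0$ and $\al \leq \be \leq \ga$.  The algebra above fails the weak Lefschetz property exactly when $(\al, \be, \ga, t)$ is
    $(2,9,13,9)$ or $(3,7,14,9)$, or when all of the following hold:
    \begin{enumerate}
        \item $\ga \leq 2(\al + \be)$ and $\al + \be + \ga \leq 3t$;
        \item $t$ is even and $\al + \be + \ga \equiv 3 \pmod 6$; and
        \item $\al = \be$ or $\be = \ga$.
    \end{enumerate}
\end{conjecture}

A subset of $\NN^k$ is \emph{semilinear} if it is a finite Boolean combination of sets defined by linear inequalities and linear congruences with
integer coefficients.  Images of semilinear sets under affine maps are semilinear, and a semilinear subset of $\NN$ is eventually periodic.

\begin{remark} \label{r:known}
    In characteristic zero, the failure set of a linear family of type at most two is empty by~\cite{St} and Theorem~6.2 in~\cite{BMMNZ}.
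    Conjecture~\ref{j:MMN} would make the failure set of the almost complete intersections semilinear.
\end{remark}

\section{A family of type four} \label{sec:four}

We begin with five-generated ideals for which the failure set can be found by hand.

\begin{proposition} \label{p:four}
    Let $\charf K = 0$, and let $u, v, \de$ be positive integers with $v < u$ and $2\de \leq v+1$.  Set $j = u+v-1$, $i = j - \de$, and
    \[
        a = v+i+j, \quad b = u+i+j, \quad c = u+v+1, \quad \al = v+i-1, \quad \be = u+j-1.
    \]
    Consider the ideal
    \[
        I = (x^a, y^b, z^c, x^\al y^\be z, x^{a-\de} z^{c-\de}).
    \]
    Then $R/I$ is level of type four.  It fails the weak Lefschetz property if and only if
    \begin{equation} \label{e:quadric}
        u \de = (u-v)(u+v-1).
    \end{equation}
\end{proposition}
\begin{proof}
    Notice that $i \geq 1$, $a - \de \geq \al$, and $c - \de \geq 1$.  Hence
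    \[
        I = (x^\al, y^b, z^c) \cap (x^a, y^b, z) \cap (x^{a-\de}, y^\be, z^c) \cap (x^a, y^\be, z^{c-\de}).
    \]
    In each component the exponents add up to $a+b+c-j-1$.  Thus $R/I$ is level of type four.  Setting $D = \al + \be + 1 = u+v+i+j-1$, its socle degree
    is $2D-j-1 \geq D$.

    Let $C = R/(x^a, y^b, z^c)$.  Any two of $a, b, c$ have sum greater than $D$, so
    \[
        h_C(D) - h_C(D-1) = (D+1) - u - v - (i+j-1) = 1.
    \]
    As $C$ has the weak Lefschetz property~\cite{St}, the space $[C/\ell C]_D$ has dimension one.  Let $R$ act on $K[X,Y,Z]$ by differentiation.  The form
    \[
        F = (X-Y)^{i+j-1} (Y-Z)^u (Z-X)^v
    \]
    has degree $D$ and is annihilated by $x^a, y^b, z^c$, and $\ell$.  So it spans the dual of $[C/\ell C]_D$.

    The fourth generator of $I$ has degree $D$, and the fifth has degree $D+v+2-2\de > D$.  Hence $h_{R/I}(D-1) = h_{R/I}(D)$.  By
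    Proposition~\ref{p:standard}, the weak Lefschetz property fails if and only if $X^\al Y^\be Z$ does not occur in $F$.  The coefficient of $Z$ in $F$ is
    \[
        \pm X^{v-1} Y^{u-1} (X-Y)^{i+j-1} (uX + vY),
    \]
    and so the coefficient of $X^\al Y^\be Z$ is $\pm \frac{(i+j-1)!}{i!\, j!}(ui - vj)$.  The condition $ui = vj$ is Equation~(\ref{e:quadric}).
\end{proof}

\begin{corollary} \label{c:four}
    There is a linear family of type four whose failure set in characteristic zero is not semilinear.
\end{corollary}
\begin{proof}
    The algebras above form a linear family in the parameters $\de - 1$, $v+1-2\de$, and $u-v-1$.  Put $w = u-v$ and impose the linear conditions
    $\de = 2w-1$ and $w \geq 3$.  Then Equation~(\ref{e:quadric}) becomes $v = w^2$, and this value satisfies $2\de \leq v+1$.  If the failure set were
    semilinear, then $\{w^2 : w \geq 3\}$ would be semilinear too, which is false.
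\end{proof}

\section{Determinants and products of matrices} \label{sec:determinants}

In this section we build monomial ideals with a prescribed determinant.  The idea is that a linear functional on $[R/\ell R]_D$ is a triangular array in
which each row consists of partial sums of the row above it.  A monomial generator fixes the constants of summation in several consecutive rows.

\begin{notation} \label{n:moves}
    Let $f = (f(0), \ldots, f(h))$ be a row of integers and let $0 \leq j \leq h+1$.  Define $S_j f$ to be the unique row $f' = (f'(0), \ldots, f'(h+1))$ with
    \[
        f'(j) = 0 \quad \text{and} \quad f'(i+1) - f'(i) = f(i) \quad \quad (0 \leq i \leq h).
    \]
    A \emph{move of size $s \geq 1$ at $j$} consists of $s$ applications of $S_j$.  We picture it as a cut in $f$ with $j$ entries on its left and $h+1-j$
    entries on its right.  The new row has zeros in the positions $j, \ldots, j+s-1$.

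    A \emph{program} starts from the row $(1)$, performs moves of sizes $s_1, \ldots, s_g$ at $j_1, \ldots, j_g$, and then selects a position
    $j \notin \{j_g, \ldots, j_g+s_g-1\}$ of the last row.  The entry in this position is its \emph{output}.  Set $h_i = s_1 + \cdots + s_i$ and $D = h_g$.
    The \emph{ideal of the program} is $J = (m_1, \ldots, m_{g+1})$, where
    \[
        m_i = x^{h_{i-1}+1-j_i}\, y^{j_i}\, z^{D-h_i} \quad (1 \leq i \leq g) \quad \text{and} \quad m_{g+1} = x^{D-j} y^j.
    \]
    Thus the exponents of $y$ and $x$ in $m_i$ count the entries to the left and to the right of the $i$-th cut, respectively.
\end{notation}

\begin{lemma} \label{l:program}
    Let $J$ be the ideal of a program with output $w$.  Then $h_{R/J}(D-1) = h_{R/J}(D)$, and the zero-one matrix of
    $\times \ell: [R/J]_{D-1} \rightarrow [R/J]_D$ in the monomial bases has determinant $\pm w$.
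\end{lemma}
\begin{proof}
    Place the monomial $x^{h-r} y^r z^{D-h}$ in position $r$ of row $h$, where $0 \leq r \leq h \leq D$.  For $i \leq g$, the multiples of $m_i$ of degree $D$
    occupy the positions
    \begin{equation} \label{e:puncture}
        j_i, \ldots, j_i + d - 1 \quad \text{of row} \quad h_{i-1} + d \quad \quad (1 \leq d \leq s_i).
    \end{equation}
    These sets are disjoint and do not contain $m_{g+1}$.  So no monomial of degree at most $D$ is divisible by two of the generators.  Since
    $\deg m_i = D+1-s_i$ for $i \leq g$, we get
    \[
        h_{R/J}(D) - h_{R/J}(D-1) = (D+1) - (s_1 + \cdots + s_g) - 1 = 0.
    \]

    Let $C$ be the cokernel of the matrix over $\ZZ$.  A homomorphism from $C$ to an abelian group $G$ is a $G$-valued function $\varphi$ on the monomials
    of degree $D$ that vanishes on those in $J$ and satisfies $\varphi(xm) + \varphi(ym) + \varphi(zm) = 0$ for all monomials $m$ of degree $D-1$.  Put
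    \[
        f_h(r) = (-1)^r \varphi(x^{h-r} y^r z^{D-h}).
    \]
    The relations become $f_{h+1}(r+1) - f_{h+1}(r) = f_h(r)$.  In their presence, vanishing on the positions~(\ref{e:puncture}) is equivalent to
    $f_h(j_i) = 0$ for $h_{i-1} < h \leq h_i$.  Hence the conditions from $m_1, \ldots, m_g$ say precisely that the array is $f_0(0)$ times the integer array
    computed by the program.  The remaining condition, from $m_{g+1}$, is $w f_0(0) = 0$.  As this holds for all $G$, we have $C \cong \ZZ/w\ZZ$, and the
    claim follows.
\end{proof}

We now follow only three consecutive entries $(a,b,c)$ of the current row, called the \emph{window}.  Matrices act on it as on a column vector.  Let
\[
    U(a,b,c) = (a,\ a+b,\ a+b+c) \quad \text{and} \quad Q(a,b,c) = (-a,\ b,\ b+c).
\]
For a $3 \times 3$ matrix $M$, let $M^*$ be its conjugate by the reversal $(a,b,c) \mapsto (c,b,a)$.  As usual, $E_{ij}(f)$ is the elementary matrix with
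entry $f$ in position $(i,j)$.

\begin{notation} \label{n:gates}
    Suppose there are $\la$ entries to the left of the window and $\rho$ entries to its right.  We define three \emph{gates} of size $s$.  Each performs one or
    two moves and designates a new window.
    \[
        \begin{array}{l|l|l|l}
            \text{gate} & \text{moves} & \text{new } (\la, \rho) & \text{matrix} \\ \hline
            \text{sum} & \text{size $s$ at } \la & (\la+s,\ \rho) & U^s \\
            \text{split} & \text{size $s$ at } \la+1, \text{ then size $1$ at } \la & (\la+s+1,\ \rho) & UQ^s \\
            \text{mirror} & \text{size $s$ at } \la+2, \text{ then size $1$ at } \la+s+3 & (\la,\ \rho+s+1) & \pm (UQ^s)^*
        \end{array}
    \]
\end{notation}

\begin{lemma} \label{l:gates}
    Each gate transforms the window by the matrix listed above, whatever the other entries of the row are.
\end{lemma}
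\begin{proof}
    Applying $S_\la$ turns $(a,b,c)$ into $(0, a, a+b, a+b+c)$, and iterating gives the claim for a sum gate.  Put $\sigma = (-1)^s$.  The first move of
    a split gate turns $(a,b,c)$ into $(\sigma a, 0, \ldots, 0, b, sb+c)$, with $s$ zeros.  The second move turns this into
    \[
        (0,\ \sigma a,\ \ldots,\ \sigma a,\ \sigma a + b,\ \sigma a + (s+1)b + c),
    \]
    whose last three entries are $UQ^s(a,b,c)$.  Reversing the rows changes $S_j$ into $-S_{h+1-j}$ and exchanges split and mirror gates, which gives the
    last case.
\end{proof}

To obtain level algebras of bounded type we will need every gate to be large, of size comparable to $D$.  So we introduce a large even integer $n$, use
only sizes of order $n$, and must then make $n$ cancel from the product.

In the next two statements $n$ and $t_1, \ldots, t_k$ are indeterminates, and the matrices lie in $\GL_3(\QQ[n, t_1, \ldots, t_k])$.  The \emph{parity} of
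$s \in \ZZ n + \ZZ$ is that of its constant term, and $Q^s$ is the matrix $(a,b,c) \mapsto ((-1)^s a, b, sb+c)$.  The entries of $U^s$ are polynomials in
$s$.  Both conventions give the true powers when $n$ is specialised to an even integer and the $t_i$ to integers.  Notice that gates can be composed but not
inverted, so we work with monoids.

\begin{lemma} \label{l:monoid}
    Let $\Gamma$ be the monoid generated by $-1$ and the matrices $UQ^s$ and $(UQ^s)^*$, where $s \in n + \ZZ$ or $s \in 2n + \ZZ$.  Then $\Gamma$ contains
    $\GL_3(\ZZ)$ and $E_{32}(\pm n)$.
\end{lemma}
\begin{proof}
    The monoid $\Gamma$ is stable under $M \mapsto M^*$.  We proceed in three steps.

    \emph{Step 1: Triangular matrices.}
    If $s_2$ is odd and $\sigma = (-1)^{s_1}$, then
    \[
        UQ^{s_2} UQ^{s_1} (a,b,c) = (-\sigma a,\ b,\ c + (s_1+s_2+2)b + \sigma(s_2+1)a).
    \]
    Following this by a second such pair, with $s_3$ even and $s_4$ odd, gives
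    \[
        UQ^{s_4} UQ^{s_3} UQ^{s_2} UQ^{s_1} = Q^\mu E_{31}(\eta),
    \]
    where $\mu = s_1+s_2+s_3+s_4+4$ and $\eta = \sigma(s_2 - s_4)$.  Take $s_3 = n$, $s_4 = n+1$, and $s_2 \in n + 1 + 2\ZZ$.  We see that $\Gamma$ contains
    $Q^\mu E_{31}(\eta)$ for every even integer $\eta$ and every $\mu$ in $4n + \ZZ$ or $5n + \ZZ$.  Multiplying on the left by $Q^{4n}$ or $Q^{5n}$ gives the
    same for $\mu$ in $8n + \ZZ$ or $10n + \ZZ$.

    \emph{Step 2: Cancellation of $n$.}
    For $\mu \in \{4n, 5n\}$ and $\ep = \pm 1$, the matrix
    \[
        V_\ep = Q^\mu \left( Q^{2\mu+\ep} E_{31}(-2) \right)^* Q^\mu
    \]
    lies in $\Gamma$.  Its three factors act successively by
    \[
        (a,b,c) \mapsto (a,\ b,\ c + \mu b) \mapsto (a + \ep b - 2c,\ b,\ -c - \mu b) \mapsto (a + \ep b - 2c,\ b,\ -c).
    \]
    Hence $V_{-1} V_1 = 1$, and so $Q^{-\mu} \in \Gamma$.  It follows that $\Gamma$ contains $Q^{\pm 5n} Q^{\mp 4n} = Q^{\pm n} = E_{32}(\pm n)$.  It then also
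    contains $U = (UQ^n) Q^{-n}$ and $Q^{\pm 1} = Q^{4n \pm 1} Q^{-4n}$.

    \emph{Step 3: Constant matrices.}
    Let $T = Q^{-1} U$.  We have $T(a,b,c) = (-a, a+b, c)$ and $(Q^*)^{\pm 1}(a,b,c) = (a \pm b, b, -c)$.  Thus $\Pi = Q^* T (Q^*)^{-1} \in \Gamma$ is the
    transposition $(a,b,c) \mapsto (b,a,c)$.  Together with $\Pi^*$ it generates all permutation matrices.  Further,
    \[
        -T \Pi (Q^*)^{-1} \Pi = \diag(1,-1,1).
    \]
    So $\Gamma$ contains all signed permutation matrices, and also $E_{32}(1) = Q \diag(-1,1,1)$.  These generate $\GL_3(\ZZ)$ as a monoid.
\end{proof}

Since $\GL_3(\ZZ)$ is finitely generated as a monoid, finitely many split and mirror gates suffice for the conclusion of Lemma~\ref{l:monoid}.  We fix such
a finite set $\GC$ once and for all, along with an integer $\kappa \geq 0$ such that the constant term of each size in $\GC$ is at least $-\kappa$.

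The commutators at the end of the next proof are those used by Ben-Or and Cleve~\cite{BC} to evaluate formulas with three registers.
\begin{proposition} \label{p:word}
    For each $P \in \ZZ[t_1, \ldots, t_k]$, one can compute a sequence of gates whose matrices have product $\pm E_{13}(P)$, where each gate is either in $\GC$
    or a sum gate of size $3n + t_i$ for some $i$.
\end{proposition}
\begin{proof}
    Let $\Gamma'$ be the monoid generated by $-1$ and the matrices of these gates, and let $\Lambda$ be the set of polynomials $f$ with
    $E_{31}(f) \in \Gamma'$.  Conjugating by signed permutation matrices shows that $f \in \Lambda$ if and only if any one, or all, of the matrices
    $E_{ij}(\pm f)$ are in $\Gamma'$.  In particular, $1, n \in \Lambda$ by Lemma~\ref{l:monoid}.

    The matrix $U$ describes multiplication by $(1-X)^{-1}$ on $\ZZ[X]/(X^3)$.  The automorphism $X \mapsto -X-X^2$ inverts $1-X$, so $U$ is conjugate to
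    $U^{-1}$ in $\GL_3(\ZZ)$.  Hence $U^{-s} \in \Gamma'$ for $s = 3n + t_i$.  The identity
    \[
        E_{21}(-1)\, U^s E_{21}(1)\, U^{-s} = E_{31}(s)
    \]
    now gives $3n + t_i \in \Lambda$.  Finally, $\Lambda$ is closed under sums, and it is closed under products because
    \[
        E_{32}(f) E_{21}(f') E_{32}(-f) E_{21}(-f') = E_{31}(ff').
    \]
    Thus $\Lambda$ is a ring containing each $t_i$, and so it contains $P$.  All steps are constructive.
\end{proof}

Any sequence of gates as in Proposition~\ref{p:word}, together with $t \in \NN^k$ and an even integer $n \geq \kappa + 3$, defines a \emph{gate program} as
follows.  First make a move of size $n$ at $0$.  This gives the row $(0, \ldots, 0, 1)$, and we take its last three entries as the window, so that
$(\la, \rho) = (n-2, 0)$.  Then apply the given gates.  Finish with a sum gate of size $n$, and output the first entry of the window.  The final gate does
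not change this entry.  By Lemma~\ref{l:gates}, the output is thus the entry $(1,3)$ of the product of the given gates.

The large sizes have the following effect on the ideal.
\begin{lemma} \label{l:lcm}
    In the ideal of a gate program, the least common multiple of any three of the generators $m_1, \ldots, m_{g+1}$ has degree at least $D + n - \kappa$.
\end{lemma}
\begin{proof}
    Call the second move of a split or mirror gate \emph{short} and all other moves \emph{long}.  A long move has size at least $n - \kappa$, and each short
    move is followed by a long one.

    Let $i < i' < i''$ be the three indices.  The exponents of $x$ and $y$ in $m_{i''}$ add up to at least $h_{i''-1}$, and the exponent of $z$ in $m_i$ is
    $D - h_i$.  So the degree in question is at least
    \[
        D + s_{i+1} + \cdots + s_{i''-1}.
    \]
    We are done if one of the moves $i+1, \ldots, i''-1$ is long.  Otherwise, move $i'$ is short, and move $i'' = i'+1$ is the first move of the next gate.

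    Suppose move $i'$ belongs to a split gate of size $s$ that starts from $(\la, \rho)$.  Then $m_{i'}$ has degree $D$, and its exponent of $y$ is $\la$.  The
    exponent of $y$ in $m_{i''}$ is at least $\la + s + 1$.  Hence the least common multiple of these two has degree at least $D + s + 1$.  For a mirror gate,
    argue in the same way with $x$ and $\rho$.
\end{proof}

\section{Every polynomial occurs} \label{sec:universal}

We can now prove the main result.
\begin{theorem} \label{t:universal}
    Let $P \in \ZZ[t_1, \ldots, t_k]$.  Then one can compute a linear family $(A_t)_{t \in \NN^k}$ of level monomial quotients of $K[x,y,z]$ and an affine
    function $D = D(t)$, both independent of $K$, such that for all $t \in \NN^k$:
    \begin{enumerate}
        \item the matrix of $\times \ell: [A_t]_{D-1} \rightarrow [A_t]_D$ in the monomial bases is square and has determinant $\pm P(t)$; and
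        \item $A_t$ has the weak Lefschetz property if and only if $P(t) \neq 0$ in $K$.
    \end{enumerate}
\end{theorem}
\begin{proof}
    Take the gates given by Proposition~\ref{p:word}, and set
    \[
        n = 16\nu \quad \text{and} \quad \nu = M(1 + t_1 + \cdots + t_k),
    \]
    where the integer $M \geq \kappa + 3$ will be chosen in Step~1.  Let $J$ be the ideal of the resulting gate program, whose output is $\pm P(t)$.  We
    construct a linear family such that $A_t$ has socle degree $D + 15\nu$ and agrees with $R/J$ in all degrees up to $D$.  Both claims then follow from
    Lemma~\ref{l:program} and Proposition~\ref{p:standard}.

    We regard $D$ and the exponents of the $m_i$ as affine expressions in $\nu, t_1, \ldots, t_k$.  Their coefficients are integers that do not depend on $M$.
    Call the coefficient of $\nu$ in such an expression its \emph{slope}.  Choose an integer $B$, independent of $M$ and $t$, such that $D \leq (4B+1)\nu$.
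    The \emph{grid values} are $\nu, 5\nu, \ldots, (4B+1)\nu$.  Let $\Sigma_x$ consist of the grid values and the expressions $e - 1$, where $e$ is the exponent
    of $x$ in some $m_i$.  Define $\Sigma_y$ and $\Sigma_z$ likewise.

    A \emph{candidate} is a triple $(v_x, v_y, v_z)$ of affine expressions with sum $D + 15\nu$, two of which are taken from the corresponding sets
    $\Sigma_x, \Sigma_y, \Sigma_z$.  There are finitely many candidates.  A candidate is \emph{admissible at $t$} if its entries are nonnegative at $t$ and
    $x^{v_x} y^{v_y} z^{v_z} \notin J$.

    \emph{Step 1: For large $M$, admissibility does not depend on $t$.}
    Admissibility is determined by the signs of the differences $v - e$, where $v$ is an entry of a candidate and $e$ is either zero or the exponent of the
    same variable in some $m_i$.  Let $M$ exceed the absolute values of all coefficients of these finitely many differences.  Then a difference with nonzero
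    slope has the sign of its slope on all of $\NN^k$.  So it suffices to show that each difference is constant or has nonzero slope.

    The slopes of $D$ and of all exponents are divisible by four.  A grid value has slope $1$ modulo $4$.  Hence the third entry of a candidate, which is
    $D + 15\nu$ minus the two chosen ones, has slope $3$, $2$, or $1$ modulo $4$.  In all these cases $v - e$ has nonzero slope.  It remains to compare two
    exponents of the same variable with each other, and one exponent with zero.
    \begin{enumerate}
        \item For $z$, the difference is, up to sign, a sum of sizes of moves.  Each size is $1$ or has positive slope.
        \item For $x$, no $t_i$ occurs at all.  Indeed, the $t_i$ appear only in the sizes of sum gates, and these gates do not change $\rho$.
        \item For $y$, the exponent in $m_1$ is zero.  Every other exponent has positive slope and is of the form $\la + d$, where $\la$ is taken at the start
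            or end of a gate, and $d \in \{0, n, 2n\} + \ZZ$.  Two values of $\la$ differ by a sum of sizes.  If some $t_i$ occurs in this sum, then the
            coefficient of $n$ in it is at least $3$, and the two terms $d$ cannot cancel it.  If no $t_i$ occurs, there is nothing to show.
    \end{enumerate}

    The admissible candidates therefore define a linear family $(A_t)$, provided there is at least one.  This follows from the next step.

    \emph{Step 2: Each monomial of degree at most $D$ that is not in $J$ divides an admissible candidate.}
    Fix $t$ and let $u$ be the exponent vector of such a monomial.  Raising the three entries in turn as far as possible, we find a maximal vector
    $\bar{u} \geq u$ in $(\NN \cup \{\infty\})^3$ that does not dominate the exponent vector of any $m_i$.  If $\bar{u}_x$ is finite, then some $m_i$ has
    exponent $\bar{u}_x + 1$ in $x$, and exponents at most $\bar{u}_y$ and $\bar{u}_z$ in $y$ and $z$.  In particular, $\bar{u}_x$ is the value of an element
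    of $\Sigma_x$.  The same applies to $y$ and $z$.

    If all three entries are finite, then the three generators just found are distinct, and their least common multiple has exponent vector
    $\bar{u} + (1,1,1)$.  By Lemma~\ref{l:lcm},
    \[
        \bar{u}_x + \bar{u}_y + \bar{u}_z \geq D + 16\nu - \kappa - 3 \geq D + 15\nu.
    \]
    This bound is trivial if some entry is infinite.

    Now raise each entry of $u$ to the next grid value or to the corresponding entry of $\bar{u}$, whichever is smaller.  The resulting vector has its entries
    in $\Sigma_x, \Sigma_y, \Sigma_z$, and their sum is at most $D + 12\nu$.  Continue raising the entries towards those of $\bar{u}$, finishing with one before
    starting the next, and stop when the sum is $D + 15\nu$.  At most one entry is left partly raised, so we reach the value of a candidate.  It lies between
    $u$ and $\bar{u}$, and hence the candidate is admissible.

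    Conversely, no divisor of an admissible candidate is in $J$.  Thus $A_t$ and $R/J$ agree in all degrees up to $D$, as required.
\end{proof}

For a single algebra, the weak Lefschetz property is a finite computation.  A classification, however, is a statement about a whole family.
\begin{corollary} \label{c:undecidable}
    There is an integer $\tau$ such that no algorithm decides, given a linear family of type at most $\tau$, whether all of its members have the weak
    Lefschetz property in characteristic zero.
\end{corollary}
\begin{proof}
    By the theorem of Davis, Putnam, Robinson, and Matiyasevich (see~\cite{Ma}), there is a polynomial $P \in \ZZ[t_0, t_1, \ldots, t_k]$ for which the set
    \[
        \{ a \in \NN : P(a, t) = 0 \text{ for some } t \in \NN^k \}
    \]
    is not computable.  Theorem~\ref{t:universal} gives a linear family for $P$, say of type at most $\tau$.  Substituting $a$ for $t_0$ gives a linear family
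    of type at most $\tau$ whose failure set is nonempty exactly when $a$ is in the set above.
\end{proof}

\begin{remark} \label{r:consequences}
    Every finite subset of $\NN^k$ is the zero set of an integer polynomial.  So the two sporadic exceptions in Conjecture~\ref{j:MMN} are an instance of a
    general phenomenon: any finite list of exceptions occurs in some linear family.  Also, the Riemann hypothesis is equivalent to the unsolvability of a
    certain Diophantine equation~\cite{DMR}.  It is thus equivalent to the weak Lefschetz property for all members of one linear family.
\end{remark}

\begin{remark} \label{r:lozenges}
    By Section~4 of~\cite{CN2}, the determinant in Lemma~\ref{l:program} is, up to sign, a signed count of the lozenge tilings of a triangle of side $D+1$ with
    one triangular puncture for each $m_i$.  Hence every integer polynomial is, up to sign, the signed count of lozenge tilings of a triangle with a fixed
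    number of punctures, whose sizes and positions are affine in the variables.
\end{remark}

We turn to the characteristics in which a fixed algebra can fail the property.
\begin{corollary} \label{c:primes}
    There are constants $\tau$ and $C$ such that the following hold.
    \begin{enumerate}
        \item Every finite set of primes is the exact set of characteristics in which some level monomial algebra of type at most $\tau$ fails the weak
            Lefschetz property.
        \item For every prime $p$, some level monomial algebra of socle degree at most $C \log p$ fails the weak Lefschetz property in characteristic $p$
            and in no other characteristic.
    \end{enumerate}
\end{corollary}
\begin{proof}
    For the first claim, apply Theorem~\ref{t:universal} to $P = t_1$ and let $t_1$ be the product of the primes.

    For the second, write $p = \ep_1 F_1 + \cdots + \ep_r F_r$, where $F_1 = F_2 = 1, F_3 = 2, \ldots$ are the Fibonacci numbers, $\ep_i \in \{0,1\}$, and
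    $r = O(\log p)$.  The two matrices
    \[
        T_\ep(a,b,c) = (a + b + \ep c,\ a,\ c) \quad \quad (\ep = 0, 1)
    \]
    lie in $\GL_3(\ZZ)$, so each is, up to sign, a fixed product of gates in $\GC$.  The entry $(1,3)$ of $T_{\ep_1} \cdots T_{\ep_r}$ is $p$.  Fixing one even
    $n \geq \kappa + 3$, we get a gate program with output $\pm p$ and $D = O(\log p)$.  Let $J$ be its ideal.  As in Step~2 above, Lemma~\ref{l:lcm} shows
    that $R/J$ has no socle in degrees less than $D$.  Hence $R/(J + (x,y,z)^{D+1})$ is level of socle degree $D$, and we conclude by Lemma~\ref{l:program} and
    Proposition~\ref{p:standard}.
\end{proof}

\section{An automaton in positive characteristic} \label{sec:automaton}

A subset of $\NN^m$ is \emph{$q$-automatic} if it is the set of vectors accepted by a finite automaton that reads the base $q$ digits of all $m$ entries in
parallel, most significant digits first, with leading zeros allowed.  We recall the basic facts, which go back to B\"uchi.
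\begin{proposition}[see~\cite{BHMV}] \label{p:buchi}
    Semilinear sets are $q$-automatic.  The $q$-automatic sets are closed under Boolean operations, products, and projections, and hence under first-order
    definitions.  If $q$ is a power of $p$, then a set is $q$-automatic if and only if it is $p$-automatic.  All of these constructions are effective, and one
    can decide whether an automatic set is empty and whether it is finite.
\end{proposition}

We will compute syzygies modulo $\ell$ one digit at a time by means of the Frobenius map.  This use of Frobenius is modelled on the work of Han~\cite{Ha}
and of Monsky and Teixeira~\cite{MT}, where it yields the self-similarity of the syzygy gap of three forms.  Here the syzygy module may have any rank, and all
exponents vary independently.

\begin{notation} \label{n:syzygies}
    Fix a prime $p$ and an integer $g \geq 2$.  Let $q = p$ if $p$ is odd and $q = 4$ if $p = 2$.  By Proposition~\ref{p:standard} we may take $K = \FF_q$.
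    Choose distinct $\theta_1, \theta_2, \theta_3 \in K$.  The substitution
    \[
        x \mapsto (\theta_2 - \theta_3)(u - \theta_1), \quad y \mapsto (\theta_3 - \theta_1)(u - \theta_2), \quad z \mapsto (\theta_1 - \theta_2)(u - \theta_3)
    \]
    identifies $[R/\ell R]_d$ with the polynomials in $K[u]$ of degree at most $d$.

    For $e = (e_{ik}) \in \NN^{g \times 3}$, let $I_e$ be the ideal generated by the monomials $x^{e_{i1}} y^{e_{i2}} z^{e_{i3}}$, and let $d_i$ be their
    degrees.  Set
    \[
        M(e) = \{ f \in K[u]^g : f_1 + \cdots + f_g = 0, \text{ and } (u - \theta_k)^{e_{ik}} \text{ divides } f_i \text{ for all } i, k \}.
    \]
    This is a free $K[u]$-module of rank $r = g-1$.  The degree of a vector is the largest degree of its entries.  A basis of $M(e)$, with degrees
    $b_1, \ldots, b_r$, is \emph{reduced} if its leading coefficient vectors are linearly independent over $K$.
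\end{notation}

If the columns of $G$ form a reduced basis, then $\deg(Gh) = \max_j (b_j + \deg h_j)$ for all $h \in K[u]^r$.  The elements of $M(e)$ of degree at most $d$ are
the syzygies of degree $d$ of the generators modulo $\ell$.  Writing $a_+ = \max(a, 0)$, we obtain
\begin{equation} \label{e:cokernel}
    \dim_K [R/(I_e, \ell)]_d = (d+1) - \sum_{i=1}^g (d+1-d_i)_+ + \sum_{j=1}^r (d+1-b_j)_+ .
\end{equation}

We attach a finite amount of data to $G$.  For $k = 1, 2, 3$, let $W_k$ be the polynomial matrix obtained by dividing the $i$-th row of $G$ by
$(u - \theta_k)^{e_{ik}}$ for each $i$, and let $V_k = W_k(\theta_k) \in K^{g \times r}$.  The \emph{state} of $G$ consists of $V_1, V_2, V_3$ and the
differences $b_i - b_j$, where a difference above $3$ is recorded as $3$ and one below $-3$ as $-3$.  There are only finitely many states.

\begin{lemma} \label{l:transition}
    Let $G$ be a reduced basis of $M(e)$ with degrees $b_j$, and let $\de \in \{0, \ldots, q-1\}^{g \times 3}$.  Then $M(qe + \de)$ has a reduced basis $G'$ with
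    degrees
    \[
        b_j' = q b_j + s_j, \quad \text{where} \quad 0 \leq s_j \leq 3(q-1),
    \]
    such that $s_1, \ldots, s_r$ and the state of $G'$ can be computed from $\de$ and the state of $G$ alone.
\end{lemma}
\begin{proof}
    \emph{Step 1: Frobenius.}
    Write a polynomial as $f = \sum_{a=0}^{q-1} u^a f_a(u^q)$.  Since $(u - \theta_k)^q = u^q - \theta_k$, it is divisible by $(u - \theta_k)^{qm}$ if and only
    if each $f_a$ is divisible by $(u - \theta_k)^m$.  Hence $G(u^q)$ is a basis of $M(qe)$.  It is reduced, with degrees $qb_j$.  Dividing its $i$-th row by
    $(u - \theta_k)^{q e_{ik}}$ gives the $i$-th row of $W_k(u^q)$, and
    \begin{equation} \label{e:frobenius}
        W_k(u^q) \equiv V_k \pmod{(u - \theta_k)^q}.
    \end{equation}
    It follows that $M(qe + \de) = G(u^q) N$, where
    \[
        N = \{ h \in K[u]^r : (u - \theta_k)^{\de_{ik}} \text{ divides } (V_k h)_i \text{ for all } i, k \}.
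    \]
    The module $N$ depends only on $\de$ and the state.  It contains $\prod_k (u - \theta_k)^{q-1} K[u]^r$.

    \emph{Step 2: A bounded change of basis.}
    Let $\ep_1, \ldots, \ep_r$ be the standard basis of $K[u]^r$, and order the terms $u^s \ep_j$ lexicographically by the pairs $(s + qb_j, j)$.  The reduced
    Gr\"obner basis of $N$ has one element $H_j$ for each $j$.  Its leading term is $u^{s_j} \ep_j$ for some $s_j \leq 3(q-1)$, and its other terms are scalar
    multiples of terms $u^s \ep_i$ with $s < s_i$.  These $r$ elements form a basis $H$ of $N$.  Set $G' = G(u^q) H$.  The $j$-th column of $G'$ has degree
    $qb_j + s_j$.  By the choice of the order, the matrix of leading coefficient vectors of $G'$ is that of $G(u^q)$ times a unitriangular matrix.  So $G'$ is a
    reduced basis of $M(qe + \de)$.

    All entries of $H$ have degree at most $3(q-1)$.  Hence $H$ is determined by $N$ and the order of the terms $u^s \ep_j$ with $s \leq 3(q-1)$.  This order is
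    determined by the state.  Indeed, either $b_i - b_j$ is recorded exactly or, say, $b_i - b_j \geq 3$.  In the latter case each of these terms in position $i$
    exceeds each of them in position $j$.

    \emph{Step 3: The new state.}
    If $b_i - b_j \geq 3$, then $b_i' - b_j' \geq 3q - 3(q-1) = 3$.  If $|b_i - b_j| < 3$, then $b_i' - b_j'$ is known exactly.  Finally, $V_k'$ is obtained by
    dividing the $i$-th row of $W_k(u^q) H$ by $(u - \theta_k)^{\de_{ik}}$ and evaluating at $\theta_k$.  As $\de_{ik} < q$, Congruence~(\ref{e:frobenius}) allows
    us to use $V_k H$ in place of $W_k(u^q) H$.  Thus the new state is determined as claimed.
\end{proof}

\begin{theorem} \label{t:automatic}
    Let $p$ be a prime and let $g \geq 3$.  The set of all $e \in \NN^{g \times 3}$ such that $R/I_e$ is Artinian and has the weak Lefschetz property in
    characteristic $p$ is $p$-automatic.  An automaton recognising it can be computed from $p$ and $g$.
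\end{theorem}
\begin{proof}
    Start from a constant basis of $M(0)$, whose degrees are zero, and apply Lemma~\ref{l:transition} to the base $q$ digits of $e$, most significant first.
    Leading zeros do not change the starting basis.  We obtain a reduced basis of $M(e)$, with degrees $b(e) \in \NN^r$.  The vectors $(s_1, \ldots, s_r)$
    are emitted by a finite automaton, one for each digit.

    Write each $s_j$, by a fixed rule, as a sum of three elements of $\{0, \ldots, q-1\}$.  The three streams of digits are the base $q$ expansions of vectors
    $b^{(1)}, b^{(2)}, b^{(3)}$ with sum $b(e)$.  The set of all $(e, b^{(1)}, b^{(2)}, b^{(3)})$ is $q$-automatic, since an automaton need only compare the
    digits it reads with those it emits.  By Proposition~\ref{p:buchi}, the graph of $e \mapsto b(e)$ is $q$-automatic.

    Let $h$ be the Hilbert function of $R/I_e$.  By inclusion and exclusion,
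    \begin{equation} \label{e:difference}
        h(d) - h(d-1) = \sum_{S \subseteq \{1, \ldots, g\}} (-1)^{|S|} (d + 1 - d_S)_+ ,
    \end{equation}
    where $d_S = \sum_k \max_{i \in S} e_{ik}$ and $d_\emptyset = 0$.  The form $\ell$ is a Lefschetz element if and only if
    \[
        \dim_K [R/(I_e, \ell)]_d = (h(d) - h(d-1))_+ \quad \text{for all } d \in \NN.
    \]
    By Equations~(\ref{e:cokernel}) and~(\ref{e:difference}), this is a first-order condition built from addition, order, and the graph of $b$.  Being
    Artinian is a semilinear condition on $e$.  Hence the result follows from Propositions~\ref{p:standard} and~\ref{p:buchi}.
\end{proof}

The case $g = 4$ includes all monomial almost complete intersections in three variables, level or not.  For linear families we get the counterpart of
Corollary~\ref{c:undecidable}.
\begin{corollary} \label{c:decidable}
    The failure set of a linear family in characteristic $p > 0$ is $p$-automatic.  There is an algorithm that decides, given $p$ and a linear family of any
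    type, whether all members have the weak Lefschetz property in characteristic $p$, and whether all but finitely many do.
\end{corollary}
\begin{proof}
    If $v_i = x^{a_i} y^{b_i} z^{c_i}$, then the ideal of $A(v_1, \ldots, v_\tau)$ is $\bigcap_i (x^{a_i+1}, y^{b_i+1}, z^{c_i+1})$.  It is generated by $3^\tau$
    least common multiples.  Their exponents are maxima of affine functions of $t$, and so they have semilinear graphs.  Now apply Theorem~\ref{t:automatic}
    and Proposition~\ref{p:buchi}.
\end{proof}

Two questions remain.
\begin{enumerate}
    \item What is the least $\tau$ for which Corollary~\ref{c:undecidable} holds?  It is at least three by Remark~\ref{r:known}, and the value given by our proof is very large.
    \item Is the failure set in characteristic zero semilinear for every linear family of type three?  By Corollary~\ref{c:four}, this is the only type for
        which the answer is unknown.
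\end{enumerate}

\end{document}
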